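\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\title[The white noise inverse problem by energy estimates]
{The inverse problem for the wave equation with a white noise source:
a proof by energy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Helin, Lassas and Oksanen proved that the wave generated by one realization of
white noise on the boundary of a domain $M\subset\R^n$, and observed on that
boundary, almost surely determines the scattering relation of a Riemannian
metric on $M$. We give a short proof of their theorem. Gaussian beams and
stationary phase are replaced by one weighted energy inequality. Correlation
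estimates, local energy decay and ergodicity are replaced by the fact that a
Gaussian variable of positive variance is almost surely nonzero. The proof
does not use convexity of the boundary, and it needs the measurement only for
a finite time.
\end{abstract}

\maketitle

\section{Introduction}

Let $g$ be a smooth Riemannian metric on $\R^n$, $n\ge2$, with
Laplace--Beltrami operator $\Delta_g$, and let $u$ solve
\begin{equation}\label{wave}
\p_t^2u-\Delta_gu=F\quad\text{in }\R\times\R^n,
\qquad u=0\quad\text{for }t<0.
\end{equation}
The source $F$ is one sample of white noise on $(0,\infty)\times\p M$, where
$M$ is a compact domain outside of which $g$ is known. Helin, Lassas and
Oksanen \cite{HLO14} showed that $F$ and the boundary values of $u$ almost
surely determine the scattering relation of $(M,g)$. For several classes of
simple manifolds this determines the metric up to isometry, see the
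introduction of \cite{HLO14}.

Their proof correlates the noise with Gaussian beams and with oscillating test
functions. The expected correlations are computed by stationary phase, and are
recovered from one sample by an ergodic argument based on Va\u{\i}nberg's
local energy decay. Later work on passive imaging \cite{HLOS} and on the
one-dimensional problem \cite{BHKOR} also uses correlations. The proof below
uses none of these tools. Apart from the standard facts that make the
measurement well defined, it needs only interior elliptic regularity,
integration by parts and Gronwall's inequality.

Each of its three ingredients has predecessors. First, the idea of continuing
the measured wave to the exterior of $M$ and pairing it with waves that have
Cauchy data there is taken from \cite{HLO12,HLO14}.

Second, it is a familiar fact that a nondegenerate Gaussian input almost surely
avoids the kernel of a given nonzero continuous linear map. Refinements for
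finite-dimensional families of unknowns are given in \cite{ASS,BHOT}. This
fact leaves a deterministic inverse problem to be solved. The usual methods
for such problems are boundary control \cite{BK} and microlocal analysis, see
\cite{OSSU}. We use neither.

Third, waves whose energy stays near a ray go back to Ralston \cite{Ra}, and
they are now usually constructed from Gaussian beams, see \cite{Sb}. Geroch
and Weatherall \cite{GW} deduce the geodesic motion of wave packets from
conservation and positivity of the stress-energy tensor. Jerrard \cite{Je}
uses weighted energy estimates to confine nonlinear waves near timelike
minimal surfaces. Lemma~\ref{lem:energy} is an estimate in the spirit of these
two works. It applies directly to exact solutions, so there are no phases,
amplitudes or remainders to construct.

\section{Statement of the results}

Let $M\subset\R^n$ be a compact domain with smooth boundary, and put
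\[
E=\R^n\setminus M,\qquad \Gamma=\R\times\p M.
\]
The hypotheses on the metric in \cite{HLO14} are the following.
\begin{itemize}
\item[(A1)] Every unit speed geodesic satisfies $|\gamma(t)|\to\infty$ as
$t\to\infty$.
\item[(A2)] The boundary $\p M$ is strictly convex for $g$.
\item[(A3)] Outside some compact set, $g$ is Euclidean.
\end{itemize}
Let $\p_+SM$ be the set of unit vectors at points of $\p M$ that point
strictly into $M$. If $\gamma$ is the geodesic with initial data
$(x,\xi)\in\p_+SM$, the exit time and the scattering relation are
\[
\tau=\tau(x,\xi)=\inf\{t>0:\gamma(t)\in E\},\qquad
\Sigma_{M,g}(x,\xi)=(\tau,\gamma(\tau),\dot\gamma(\tau)).
\]

All functions are real valued. White noise on $\Gamma$ is a random
distribution $W:\Omega\to H^{-m}_{loc}(\R^{1+n})$, $m>(n+1)/2$, defined on a
complete probability space and supported in $\Gamma$, such that
\begin{equation}\label{noise}
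\pair{W,\Phi}\sim N\big(0,\|\Phi\|^2_{L^2(\Gamma)}\big),
\qquad\Phi\in C_0^\infty(\R^{1+n}).
\end{equation}
The pairing extends the Lebesgue integral. The norm in \eqref{noise} is taken
with respect to $dt\,dS$, where $dS$ may be any fixed smooth positive measure
on $\p M$.

Fix $\chi_+\in C^\infty(\R)$ equal to $0$ near $(-\infty,0]$ and to $1$ near
$[1,\infty)$. Let $K\subset M^{\rm int}$ be compact, and fix a smooth
reference metric $g_0$ that agrees with $g$ outside $K$. Let $u$ and $u_{in}$
solve \eqref{wave} with $F=\chi_+W(\omega)$, for $g$ and $g_0$ respectively.
The measurement is
\[
L_{M,g}(W(\omega))=(u-u_{in})|_{(0,\infty)\times\p M}.
\]

\begin{theorem}[Helin, Lassas and Oksanen \cite{HLO14}]\label{thm:main}
Let $g$ and $\tilde g$ be smooth Riemannian metrics on $\R^n$ that satisfy
{\rm(A1)--(A3)} and agree outside a compact set $K\subset M^{\rm int}$.
Then, for almost every $\omega\in\Omega$,
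\begin{equation}\label{implication}
L_{M,g}(W(\omega))=L_{M,\tilde g}(W(\omega))
\quad\Longrightarrow\quad \Sigma_{M,g}=\Sigma_{M,\tilde g}.
\end{equation}
\end{theorem}

In this statement, and in its proof in \cite{HLO14}, the exceptional null set
may depend on the metrics. This dependence can be removed.

\begin{theorem}\label{thm:uniform}
There is a set $\Omega_0\subset\Omega$ of probability one, depending only on
$M$, $W$ and $\chi_+$, such that \eqref{implication} holds for every
$\omega\in\Omega_0$ and all $K$, $g_0$, $g$, $\tilde g$ as above.
\end{theorem}

Theorem~\ref{thm:uniform} is a supplement. Its proof, in
Appendix~\ref{sec:appendix}, does use local energy decay, and the proof of
Theorem~\ref{thm:main} is independent of it. Both theorems are uniqueness
statements. We do not rederive the correlation formula used in \cite{HLO14}.

\subsection{Outline of the proof}
Start a wave from the same Cauchy data in $E$ in each of the two metrics, and
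let $h$ be the difference of the two waves. In Section~\ref{sec:direct} we
show that equal measurements force $W(\omega)$ to annihilate a test function
obtained from $h$ by reversing time. In Section~\ref{sec:energy} we show that
if the scattering relations differ, then some such $h$ is not identically zero
on $\Gamma$. This $h$ does not depend on $\omega$. Hence equal measurements
force one fixed Gaussian variable of positive variance to vanish, which proves
Theorem~\ref{thm:main} in Section~\ref{sec:proof}.

\section{The direct problem}\label{sec:direct}

Write $P=\p_t^2-\Delta_g$ and $\mu=(\det g)^{1/2}$. The gradient, divergence,
covariant derivative, inner product $(\cdot,\cdot)$ and norm of vectors are
those of $g$, and $dV=\mu\,dx$. The energy density of a function $w$ is
\[
e(w)=w_t^2+|\nabla w|^2 .
\]
A tilde marks the corresponding objects for $\tilde g$.

\subsection{Generalized solutions and their traces}
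We recall the facts behind the definition of $L_{M,g}$. By (A3) the metrics
are complete. Hence $Pw=0$ has a unique smooth solution for given Cauchy data
in $C_0^\infty(\R^n)$, and \eqref{wave} has a unique distributional solution
when $F$ is supported in $[0,\infty)\times M$. In both cases supports spread
at speed at most one, see \cite[Ch.~3]{BGP}.

The hypersurface $\Gamma$ is noncharacteristic. Therefore a distribution $v$
with $Pv=0$ near $\Gamma$ is, near $\Gamma$, a continuous function of the
normal variable with values in $\mathcal D'(\Gamma)$ \cite[Thm.~4.4.8]{Ho}.
This defines the trace $v|_\Gamma$, and the trace commutes with convolution in
time. It applies in particular to $v=u-u_{in}$.

\begin{lemma}\label{lem:exterior}
Let $v\in\mathcal D'(\R^{1+n})$ satisfy $Pv=0$ in
$\R\times(\R^n\setminus K)$, and let $\supp v\cap\{t\le s\}$ be compact for
every $s$. If $v|_\Gamma=0$ for $t<T$, then $v=0$ in $(-\infty,T)\times E$.
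\end{lemma}

\begin{proof}
Let $\rho\in C_0^\infty((0,\infty))$. The time convolution $v_\rho=\rho*v$
satisfies the same hypotheses as $v$. For $x\notin K$ we have
\[
(\p_t^2+\Delta_g)^kv_\rho=2^k\rho^{(2k)}*v,\qquad k=1,2,\dots
\]
On a given bounded open set, the right-hand sides all lie in one Sobolev
space. As $\p_t^2+\Delta_g$ is elliptic, $v_\rho$ is smooth for $x\notin K$.
For $t<T$ we have $\p_tv_\rho=0$ on $\p M$, so Green's formula gives
$\frac{d}{dt}\int_Ee(v_\rho)\,dV=0$. Since $v_\rho$ vanishes at early times,
it vanishes in $(-\infty,T)\times E$. Now let $\rho$ run through an
approximate identity.
\end{proof}

\subsection{Integration by parts}
For $a,b\in C_0^\infty(E)$, let $w$ and $\tilde w$ solve $Pw=0$ and
$\tilde P\tilde w=0$ with Cauchy data $(a,b)$ at $t=0$. There is $\sigma>0$
such that $w$ is supported in a fixed compact subset of $E$ for
$|t|\le\sigma$. For these times $w$ solves both equations, so $w=\tilde w$.
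Thus
\[
h=h_{a,b}=\begin{cases}w-\tilde w,&t\ge0,\\0,&t\le0,\end{cases}
\]
is smooth, and $Ph=0$ in $\R\times(\R^n\setminus K)$. For $T>0$ define
$\Phi^T_{a,b}\in C_0^\infty(\R^{1+n})$ by
\[
\Phi^T_{a,b}(t,x)=\chi_+(t)\,\mu(x)\,h_{a,b}(T-t,x).
\]

\begin{lemma}\label{lem:duality}
If $L_{M,g}(W(\omega))=L_{M,\tilde g}(W(\omega))$ on $(0,T)\times\p M$, then
$\pair{W(\omega),\Phi^T_{a,b}}=0$ for all $a,b\in C_0^\infty(E)$.
\end{lemma}

\begin{proof}
The difference $u-\tilde u=(u-u_{in})-(\tilde u-u_{in})$ vanishes near
$\{t\le0\}$, so its trace is zero for all $t<T$. By Lemma~\ref{lem:exterior},
$u=\tilde u$ in $(-\infty,T)\times E$.

Take $\theta\in C^\infty(\R)$ equal to $0$ near $(-\infty,0]$ and to $1$ near
$[\sigma,\infty)$. Put $z(t)=(\theta w)(T-t)$ and
$\tilde z(t)=(\theta\tilde w)(T-t)$, so that $z-\tilde z=h(T-\cdot)$. For
times near $\supp\theta'$, the waves $w$ and $\tilde w$ coincide and are
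supported in $E$. Hence
\[
\mu Pz=\tilde\mu\tilde P\tilde z\in C_0^\infty((-\infty,T)\times E).
\]
The sets $\supp u\cap\supp z$ and $\supp\tilde u\cap\supp\tilde z$ are
compact, so we may integrate by parts:
\[
0=\pair{u,\mu Pz}-\pair{\tilde u,\tilde\mu\tilde P\tilde z}
 =\pair{\chi_+W(\omega),\mu z-\tilde\mu\tilde z}
 =\pair{W(\omega),\Phi^T_{a,b}}.
\]
The last step uses $\mu=\tilde\mu$ near $\p M$.
\end{proof}

\section{Waves concentrated on a geodesic}\label{sec:energy}

\subsection{A weighted energy}
Let $\gamma:[0,T]\to\R^n$ be a unit speed geodesic, and let $d=d(t,x)$ be the
Riemannian distance from $x$ to $\gamma(t)$. We extend $\dot\gamma$ to a
vector field that has length less than one when $d>0$.

Let $r>0$ be less than the injectivity radius at every point of $\gamma$. For
$d\le r$, let $Z(t,x)$ be the parallel transport of $\dot\gamma(t)$ along the
shortest geodesic from $\gamma(t)$ to $x$. Choose
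$\kappa\in C^\infty([0,\infty))$ with $\kappa(s)=1-s$ near $0$,
$0\le\kappa(s)<1$ for $s>0$, and $\supp\kappa\subset[0,r^2)$. Set
\[
X=\kappa(d^2)Z,\qquad q=1-|X|^2,
\]
where $X=0$ for $d\ge r$. Then $X$ is smooth and compactly supported, and $q$
is comparable to $\min(d^2,1)$. We claim that
\begin{equation}\label{X}
|\nabla X|+|\p_tX|\le C\sqrt q,\qquad |(\p_t+X)q|\le Cq .
\end{equation}

It suffices to check this for small $d$. At $x=\gamma(t)$ we have
$\nabla Z=0$, because $Z$ is parallel along every geodesic issuing from this
point. Differentiating $Z(t,\gamma(t))=\dot\gamma(t)$ covariantly and using
the geodesic equation, we get $\p_tZ=0$ there as well. The first derivatives
of $d^2$ also vanish there. Hence $|\nabla X|+|\p_tX|=O(d)$, which is the
first bound. For the second, use the coordinates $(t,y)$ with
$y=x-\gamma(t)$. In these coordinates $\p_t+X$ becomes
$\p_t+O(|y|)\,\p_y$. Since $q$ and $\p_yq$ vanish at $y=0$ for all $t$, we
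have $\p_tq=O(|y|^2)$ and $\p_yq=O(|y|)$. This proves \eqref{X}.

For a solution $w$ of $Pw=0$ with Cauchy data in $C_0^\infty(\R^n)$, put
$R=\nabla w+w_tX$ and
\begin{equation}\label{Q}
Q(t)=\int\big(|R|^2+qw_t^2\big)\,dV=\int\big(e(w)+2w_t\,Xw\big)\,dV .
\end{equation}
The term $qw_t^2$ penalizes energy away from $\gamma(t)$, and $|R|^2$
penalizes energy that does not travel in the direction $X$.

\begin{lemma}\label{lem:energy}
There is a constant $C$, independent of $w$, such that $Q(t)\le CQ(0)$ for
$0\le t\le T$.
\end{lemma}

\begin{proof}
The energy $\int e(w)\,dV$ is constant. Integration by parts gives
\begin{align*}
\int2w_t\,Xw_t\,dV&=-\int w_t^2\dv X\,dV,\\
\int2\Delta_gw\,Xw\,dV
&=\int\big(|\nabla w|^2\dv X-2(\nabla_{\nabla w}X,\nabla w)\big)\,dV.
\end{align*}
Differentiating the last integral in \eqref{Q} and using
$w_{tt}=\Delta_gw$, we obtain
\[
Q'=\int\Big(2w_t(\p_tX,\nabla w)-2(\nabla_{\nabla w}X,\nabla w)
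      +\big(|\nabla w|^2-w_t^2\big)\dv X\Big)\,dV .
\]
Substitute $\nabla w=R-w_tX$. The terms that do not contain $R$ add up to
\[
w_t^2\big((\p_t+X)q-q\dv X\big),
\]
which is at most $Cqw_t^2$ by \eqref{X}. Each remaining term contains a first
derivative of $X$, so by \eqref{X} it is at most
\[
C\sqrt q\,\big(|w_t||R|+|R|^2\big)\le C'\big(|R|^2+qw_t^2\big).
\]
Thus $Q'\le CQ$, and Gronwall's inequality applies.
\end{proof}

\begin{lemma}\label{lem:concentration}
Suppose that $\gamma(0)\in E$. For small $\epsilon>0$ there are Cauchy data
$a_\epsilon,b_\epsilon\in C_0^\infty(E)$, depending only on $\gamma(0)$,
$\dot\gamma(0)$ and $g|_E$, such that the corresponding solutions of
$Pw_\epsilon=0$ satisfy
\[
\lim_{\epsilon\to0}\int f\,e(w_\epsilon)(t)\,dV=f(\gamma(t)),
\qquad f\in C_0^\infty(\R^n),\quad 0\le t\le T.
\]
\end{lemma}

\begin{proof}
Take affine coordinates $y=(y^1,y')$ centered at $\gamma(0)$ in which
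$g_{jk}(0)=\delta_{jk}$ and $\dot\gamma(0)=\p_1$. Fix a nonzero
$\varphi\in C_0^\infty(\R^n)$ and set
\[
a_\epsilon(y)=c_\epsilon\,\varphi(y^1/\epsilon^2,y'/\epsilon),
\qquad b_\epsilon=-\p_1a_\epsilon,
\]
with $c_\epsilon>0$ chosen so that $\int e(w_\epsilon)\,dV=1$. Then
$\|\p_1a_\epsilon\|_{L^2}=O(1)$, and by scaling
$\|\p_{y'}a_\epsilon\|_{L^2}=O(\epsilon)$. At $t=0$, on the support of
$a_\epsilon$, we have $g_{jk}=\delta_{jk}+O(\epsilon)$,
$X=\p_1+O(\epsilon)$ and $q=O(\epsilon^2)$. Hence
\[
R|_{t=0}=(0,\p_{y'}a_\epsilon)+O(\epsilon|\p_ya_\epsilon|),
\qquad Q(0)=O(\epsilon^2).
\]
Since $2|w_t\,Xw|\le|X|\,e(w)$, formula \eqref{Q} and Lemma~\ref{lem:energy}
give
\[
\int(1-|X|)\,e(w_\epsilon)(t)\,dV\le Q(t)=O(\epsilon^2).
\]
Outside any neighborhood of $\gamma(t)$, the weight $1-|X|$ has a positive
lower bound. So the probability measures $e(w_\epsilon)(t)\,dV$ converge
weakly to the point mass at $\gamma(t)$.
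\end{proof}

\subsection{Comparison of the two metrics}

\begin{lemma}\label{lem:scattering}
Let $(x,\xi)\in\p_+SM$ and $T>\tau(x,\xi)$. If $h_{a,b}=0$ on
$(0,T)\times\p M$ for all $a,b\in C_0^\infty(E)$, then
$\Sigma_{M,g}(x,\xi)=\Sigma_{M,\tilde g}(x,\xi)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:exterior}, applied to $h_{a,b}$, we have $w=\tilde w$ in
$(0,T)\times E$ for all Cauchy data in $C_0^\infty(E)$. The two energy
densities then agree there too.

Let $\gamma$ and $\tilde\gamma$ be the geodesics of $g$ and $\tilde g$ with
initial data $(x,\xi)$. The metrics agree near $x$, and $\xi$ points strictly
inward. So for a small $s\in(0,T-\tau)$ we have $\gamma=\tilde\gamma$ on
$[-s,0]$ and $\gamma(-s)\in E$. Apply Lemma~\ref{lem:concentration} to
$\gamma(\cdot-s)$ in the metric $g$ and to $\tilde\gamma(\cdot-s)$ in the
metric $\tilde g$. The Cauchy data are the same in both cases, and therefore
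\[
f(\gamma(t))=f(\tilde\gamma(t)),\qquad f\in C_0^\infty(E),\quad0<t<T-s.
\]
Thus the open set $J=\{t\in(0,T-s):\gamma(t)\in E\}$ is unchanged when
$\gamma$ is replaced by $\tilde\gamma$, and $\gamma=\tilde\gamma$ on $J$.
Since $\tau<T-s$, the set $J$ is nonempty and $\tau=\inf J=\tilde\tau$. The
positions and velocities of the two geodesics agree on $J$, and by continuity
they agree at $\tau$.
\end{proof}

\section{A Gaussian variable generated by the white noise source}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Sigma_{M,g}=\Sigma_{M,\tilde g}$, then \eqref{implication} holds for
every $\omega$. Suppose that they differ at $(x,\xi)$. By (A1) we can choose a
finite $T>\tau(x,\xi)$. By Lemma~\ref{lem:scattering} there are
$a,b\in C_0^\infty(E)$ such that $h_{a,b}$ is not identically zero on
$(0,T)\times\p M$. The test function $\Phi=\Phi^{T+1}_{a,b}$ does not depend
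on $\omega$. It is not identically zero on $\Gamma$, because $\chi_+=1$ on
$[1,\infty)$.

By \eqref{noise}, $\pair{W,\Phi}$ is Gaussian with positive variance, so it is
almost surely nonzero. By Lemma~\ref{lem:duality}, the two measurements then
almost surely differ. Hence \eqref{implication} holds for almost every
$\omega$.
\end{proof}

The argument did not use (A2), and it used (A1) only to make the exit times
finite. It also shows that the measurements almost surely differ already on
$(0,T+1)\times\p M$.

\appendix

\section{A null set independent of the metrics}\label{sec:appendix}

To prove Theorem~\ref{thm:uniform} we average over time translations, as in
\cite{HLO14}, but for all test functions at once. Fix an open ball
$B\supset M$, an integer $m>(n+1)/2$, and $\beta\in C_0^\infty((-1,1))$ whose
translates $\beta_k(t)=\beta(t-k)$, $k\in\mathbb Z$, sum to one. Let
$\mathcal H$ be the space of $f\in C^\infty(\R^{1+n})$ supported in
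$[0,\infty)\times B$ with
\[
\|f\|_*=\sum_{k\ge0}\|\beta_kf\|_{H^m}<\infty .
\]

\begin{lemma}\label{lem:average}
There is a set $\Omega_0$ of probability one on which, for all
$f\in\mathcal H$,
\[
p_N(f):=\frac1N\sum_{j=1}^N\big|\pair{W,\chi_+f(j-\cdot)}\big|
\longrightarrow\sqrt{2/\pi}\,\|f\|_{L^2(\Gamma)}
\qquad\text{as }N\to\infty.
\]
\end{lemma}

\begin{proof}
The law of $W$ is invariant under time translations, and the restrictions of
$W$ to disjoint open time intervals are independent. Let $f$ have compact
support. Apart from finitely many terms, the pairings in $p_N(f)$ have law
$N(0,\|f\|_{L^2(\Gamma)}^2)$, and they are independent when $j$ runs through a
residue class modulo a large integer. The strong law of large numbers, applied
to each class, gives the limit almost surely for this $f$.

Next take $\psi\in C_0^\infty(\R^{1+n})$ equal to one on $[-1,1]\times B$, and
put $A_l=\|\psi(t-l,x)W\|_{H^{-m}}$. The norm of a Gaussian vector in a
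separable Hilbert space is integrable. So the same argument shows that
$A=\sup_NN^{-1}\sum_{l=0}^NA_l$ is almost surely finite. The function
$\chi_+\cdot(\beta_kf)(j-\cdot)$ is supported in $|t-(j-k)|<1$ and vanishes if
$k>j$. Hence, for all $f\in\mathcal H$ and all $N$,
\[
p_N(f)\le\frac CN\sum_{j=1}^N\sum_{k=0}^jA_{j-k}\|\beta_kf\|_{H^m}
\le CA\|f\|_* .
\]
Also $\|f\|_{L^2(\Gamma)}\le C\|f\|_*$ by the trace theorem.

By truncation in time and separability of $H^m$, the space $\mathcal H$ has a
countable dense set of compactly supported functions. Let $\Omega_0$ be the
event that $A<\infty$ and that the limit holds on this set. On $\Omega_0$ the
seminorms $p_N$ are equicontinuous, so the limit holds on all of $\mathcal H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
We use the following decay estimate, a special case of \cite[Thm.~1.5]{BB}. If
$n\ge2$ and $g$ satisfies (A1) and (A3), then for every ball $B'$
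\[
\big\|1_{B'}\cos\big(t\sqrt{-\Delta_g}\big)1_{B'}\big\|_{L^2\to L^2}
\le C(1+|t|)^{-n}.
\]
The wave $w$ with Cauchy data $(a,0)$, $a\in C_0^\infty(E)$, satisfies
\[
(\p_t^2+\Delta_g)^lw=2^l\cos\big(t\sqrt{-\Delta_g}\big)\Delta_g^la,
\qquad l\ge0 .
\]
Interior elliptic estimates therefore give
$\|w\|_{H^m((k-1,k+1)\times B)}=O(k^{-n})$, and the same holds for
$\tilde w$. If $\zeta\in C_0^\infty(B)$ equals one near $M$, it follows that
$f=\zeta\mu h_{a,0}$ belongs to $\mathcal H$.

Suppose that $\omega\in\Omega_0$ and that the two measurements agree.
Lemma~\ref{lem:duality} with $T=1,2,\dots$ gives $p_N(f)=0$ for all $N$. By
Lemma~\ref{lem:average}, $h_{a,0}=0$ on $\Gamma$ for every
$a\in C_0^\infty(E)$. Since
\[
h_{a,b}(t)=h_{a,0}(t)+\int_0^th_{b,0}(s)\,ds,
\]
every $h_{a,b}$ vanishes on $\Gamma$. Lemma~\ref{lem:scattering} now gives
$\Sigma_{M,g}=\Sigma_{M,\tilde g}$.
\end{proof}

\end{document}
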